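\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\peq}{\pi^{\mathrm{eq}}}

\begin{document}

\title[Convergence to equilibrium of multicolor BBS]{Convergence to equilibrium and invariant measures\\ of the two-sided multicolor box-ball system}
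\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\kappa$-color box-ball system is a reversible integrable cellular automaton with one time evolution $T_\ell$ for each carrier capacity $\ell$. We determine its long time behavior on $\Z$ for every $\kappa\ge2$. Suppose that the initial law is shift-ergodic and has finite energy, that the densities of the letters are distinct, and that the empty box is the most frequent letter. We prove that the law at time $t$ converges as $t\to\infty$, without time averaging and without any mixing or moment assumption. The limit is the same for all $2\le\ell\le\infty$. For decreasing densities it is given by a product formula: the particle-hole sequences of the different strings of the nested Bethe ansatz become independent, and each keeps its initial statistics. It follows that such a law is invariant under one nontrivial evolution if and only if it is invariant under all of them, if and only if these sequences are already independent and stationary. We also show that the limit shapes of the invariant Young diagrams do not determine the equilibrium.
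\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two-sided $\kappa$-color BBS}

A configuration of the \textit{$\kappa$-color box-ball system} (BBS) is a map $X:\Z\to\{0,1,\dots,\kappa\}$. The letter $0$ stands for an empty box and a letter $a\ge1$ for a ball of color $a$.

Suppose first that $X$ vanishes far to the left. For an integer $\ell\ge1$, the evolution $T_\ell$ is performed by a carrier that holds $\ell$ letters, initially all $0$, and visits the sites from left to right. It exchanges the letter $b$ at the current site for the largest of its own letters that is smaller than $b$, or for its largest letter if none is smaller. Thus $T_1$ is the shift to the right. The \textit{basic} BBS is the case of unlimited capacity,
\[
T_\infty=\mathsf K_1\circ\mathsf K_2\circ\dots\circ\mathsf K_\kappa .
\]
Here $\mathsf K_a$ is performed by a carrier that collects every ball of color $a$ and, as long as it is loaded, leaves one in every box it finds empty. For a general configuration we set
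\begin{equation}\label{eq:defT}
T_\ell^tX=\lim_{n\to\infty}T_\ell^t\big(X\one_{(-n,\infty)}\big),\qquad t\ge0,\quad 1\le \ell\le\infty.
\end{equation}
This pointwise limit exists almost surely under all the laws we consider (Lemma \ref{lem:defined}).

The evolution is deterministic and reversible, and it has infinitely many conservation laws. We ask whether a random configuration nevertheless approaches an equilibrium, and which one. Here is a special case of the results of Section \ref{sec:main}.

\begin{corollary}\label{cor:markov}
Let $\kappa\ge2$, and let $(X(x))_{x\in\Z}$ be a stationary Markov chain on $\{0,\dots,\kappa\}$ with positive transition probabilities. Suppose that the numbers $p_a=\PP(X(0)=a)$ are distinct and that $p_0$ is the largest. Then for every $2\le\ell\le\infty$, the law of $T_\ell^tX$ converges weakly as $t\to\infty$. The limit does not depend on $\ell$.
\end{corollary}

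\subsection{Background}

The BBS is due to Takahashi and Satsuma \cite{TS} for one color and to Takahashi \cite{Tak} for several; see \cite{IKT} for a survey. For finitely many balls it is linearized by the Kerov--Kirillov--Reshetikhin (KKR) bijection \cite{KKR,KR}, as was shown in \cite{KOSTY}. The action variables form a $\kappa$-tuple of Young diagrams, and the angle variables are called riggings.

Kuniba and Lyu \cite{KL} single out two problems about the randomized BBS: to find the limit shapes of these Young diagrams, and to find the invariant measures of the two-sided system. They solve the first for the rows when the initial state is i.i.d.; see also \cite{KLO}, and \cite{LLPS} for the longest solitons. The present paper is about the second problem and about the approach to the invariant measures.

For $\kappa=1$, many invariant measures are known from the work of Croydon, Kato, Sasada and Tsujimoto \cite{CKST}, Ferrari, Nguyen, Rolla and Wang \cite{FNRW}, and Ferrari and Gabrielli \cite{FG}. The closest to our work is \cite{FNRW}. There a configuration is decomposed into one component for each soliton size, and laws with independent stationary components are shown to be invariant. Those authors conjecture that, conversely, shift-mixing invariant laws have independent components. The components are related to the riggings in \cite{MSSS}. Also for $\kappa=1$, a hydrodynamic limit is proved in \cite{CS} and scaling limits of tagged solitons in \cite{OSS}.

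For $\kappa\ge2$, Kondo \cite{Kon} constructed the two-sided dynamics of $T_\infty$ and proved that i.i.d.\ laws with $p_0>\max_{a\ge1}p_a$ are invariant. Generalized hydrodynamics for multicolor systems is developed in \cite{KMP}, where local equilibrium is a hypothesis. Convergence to equilibrium is classical for systems that reduce to free or linear motion, such as hard rods and harmonic crystals (see \cite{BDS,DKS} and the references there). We know of no earlier convergence or classification theorem for the multicolor BBS.

We prove both. The classification is the multicolor counterpart of the independence conjectured in \cite{FNRW}, with finite energy in place of mixing. The mechanism we use requires at least two colors (Remark \ref{rem:kappa}).

The argument runs as follows. A configuration is encoded by one binary sequence for each species of strings. At time $t$, the part of each sequence that lies near the origin comes from some place in the initial configuration, its \textit{source}. Suppose we modify the initial configuration in a bounded region lying between the sources. Near the origin at time $t$, the only effect is to translate the sequences against each other by an explicit vector. If the region is chosen at random, the law of the configuration hardly changes. So every limit law is invariant under these translations. The structure of the Cartan matrix then forces all sources to drift apart, even for species with equal effective velocities. This gives enough translations to identify the limit.

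Several ingredients have precedents. The rule for concatenating rigged configurations is used for periodic systems in \cite{KTT,KT}. Our equation \eqref{eq:bethe} is an infinite volume form of the Bethe equation at $q=0$, and the convex function used to solve it is a real relaxation of the one in the tau function of \cite{KSY}. The operator $B$ of Section \ref{sec:estimates} is a form of the dressing operator of generalized hydrodynamics \cite{KMP}. Local modification under finite energy is standard in percolation \cite{BK}. Obtaining extra invariance from the drift between nearby orbits is Ratner's strategy in homogeneous dynamics, and our proof of ergodicity is a Hopf argument.

\subsection{Notation}

We write $(\theta X)(x)=X(x+1)$, and $X(x,x']$ for the word $X(x+1)\cdots X(x')$. The words \textit{stationary} and \textit{ergodic} refer to spatial shifts. The set of \textit{species} is $\cA=\{1,\dots,\kappa\}\times\{1,2,\dots\}$. A species $\alpha=(a,i)$ has \textit{level} $a$ and \textit{length} $|\alpha|=i$, and $\cA_K=\{\alpha:|\alpha|\le K\}$. For $\alpha=(a,i)$ and $\beta=(b,j)$ put
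\[
A_{\alpha\beta}=C_{ab}\min(i,j),\qquad \delta_\alpha=\one(a=1),\qquad \omega_\alpha=\one(a=1)\min(i,\ell),
\]
where $C_{ab}=2\cdot\one(a=b)-\one(|a-b|=1)$ is the Cartan matrix. The unit vectors of $\mathbb R^{\cA}$ are $e_\alpha$, and $\one_R$ is multiplication by the indicator of $R\subseteq\cA$. We set $\|u\|=\sum_\alpha|\alpha||u_\alpha|$, so that $|(Au)_\alpha|\le2\|u\|$.

\subsection{Organization}

Section \ref{sec:main} states the results. Section \ref{sec:KKR} collects the facts we need about the KKR bijection, and Section \ref{sec:linear} uses them to linearize the dynamics on $\Z$. In Section \ref{sec:estimates} we prove estimates that are uniform in time and construct limit points. Section \ref{sec:separation} contains the main step, the additional invariance of the limit points. The main results are proved in Section \ref{sec:proofs}. Section \ref{sec:TBA} compares the equilibria with those of the thermodynamic Bethe ansatz (TBA).

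\section{Main results}\label{sec:main}

A word is \textit{highest} if each of its prefixes contains at least as many letters $a$ as letters $a+1$, for all $0\le a<\kappa$. A \textit{rigged configuration} of length $n$ consists of a finitely supported vector $m\in\Z_{\ge0}^{\cA}$ and integers
\[
0\le J_\alpha(1)\le\dots\le J_\alpha(m_\alpha)\le v_\alpha,\qquad\text{where } v=n\delta-Am .
\]
One speaks of $m_\alpha$ \textit{strings} of species $\alpha$, with \textit{riggings} $J_\alpha(k)$ and \textit{vacancy} $v_\alpha$. It is standard that $v_\alpha\ge0$ then holds for all $\alpha$.

The KKR bijection matches highest words $w$ of length $n$ with rigged configurations of length $n$. We write $m(w)$ and $v(w)$ for the corresponding vectors. The number $m_{(a,i)}(w)$ counts the columns of length $i$ in the $a$th invariant Young diagram of \cite{KL}. Let $\sigma_\alpha(w)$ be the word with $m_\alpha$ \textit{particles} $\bullet$ and $v_\alpha$ \textit{holes} $\circ$ in which the $k$th particle is preceded by exactly $J_\alpha(k)$ holes.

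Call $x\in\Z$ a \textit{cut} of $X$ if $X(x,x']$ is highest for all $x'>x$. The words between consecutive cuts are the \textit{blocks} of $X$. If the cuts are unbounded in both directions, let $\sigma_\alpha(X)$ be the bi-infinite concatenation of the words $\sigma_\alpha(w)$ over the blocks $w$. When $0$ is a cut, we index it so that the blocks to the right of $0$ give the letters with nonnegative indices.

Let $\pi$ be the law of a stationary configuration, with densities $p_a=\pi(X(0)=a)$. It has \textit{finite energy} if almost surely
\[
\pi\big(X(0)=a\mid X(x),\,x\ne0\big)>0\qquad\text{for all }0\le a\le\kappa .
\]
Equivalently, the configurations obtained from a null set by changing finitely many sites form a null set. We call $\pi$ \textit{admissible} if it is ergodic, has finite energy, and satisfies $p_0>p_1>\dots>p_\kappa$.

Under an admissible law, $\sigma_\alpha(X)$ is almost surely defined, and every finite word $u$ occurs in it with a deterministic frequency $\nu_\alpha[u]$ (Lemma \ref{lem:cuts}). These frequencies define a stationary law $\nu_\alpha$ on $\{\bullet,\circ\}^{\Z}$. Our first result says that the family $(\nu_\alpha)$ is exactly what the system remembers of its initial law.

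\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
Let $\kappa\ge2$ and let $X$ have an admissible law $\pi$.
\begin{description}
\item[(i)] There is a unique stationary law $\peq$ under which cuts exist almost surely and
\begin{equation}\label{eq:product}
\peq\big(X(0,n]=w\text{ and $n$ is a cut}\,\big|\,0\text{ is a cut}\big)=\prod_{\alpha\in\cA}\nu_\alpha[\sigma_\alpha(w)]
\end{equation}
for every $n$ and every highest word $w$ of length $n$. It is ergodic, has the same frequencies $\nu_\alpha$ as $\pi$, and is invariant under all $T_\ell$.
\item[(ii)] For every $2\le\ell\le\infty$, the law of $T_\ell^tX$ converges weakly to $\peq$ as $t\to\infty$.
\end{description}
\end{theorem}

Our second result describes the admissible invariant measures.

\begin{theorem}[Invariant measures]\label{thm:class}
For $\kappa\ge2$ and an admissible law $\pi$, the following are equivalent.
\begin{description}
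\item[(i)] $\pi$ is invariant under $T_\ell$ for some $2\le\ell\le\infty$.
\item[(ii)] $\pi$ is invariant under $T_\ell$ for all $1\le\ell\le\infty$.
\item[(iii)] $\pi=\peq$.
\item[(iv)] Given that $0$ is a cut, the sequences $\sigma_\alpha(X)$, $\alpha\in\cA$, are independent and each of them is stationary.
\end{description}
\end{theorem}

The order of the ball densities does not matter for convergence.

\begin{corollary}\label{cor:order}
Let $\kappa\ge2$, and let $X$ be ergodic with finite energy. Suppose that $p_0,\dots,p_\kappa$ are distinct and that $p_0$ is the largest. Then for $2\le\ell\le\infty$ the law of $T_\ell^tX$ converges weakly. The limit is ergodic, does not depend on $\ell$, and is invariant under all the evolutions.
\end{corollary}

\begin{remark}\label{rem:kappa}
The hypothesis $\kappa\ge2$ enters through the interaction between neighboring levels. Long strings on one level distinguish all lengths on the next, and strings of length one shift the next level by a single unit. For $\kappa=1$, all entries of $A$ are even and all solitons of length at least $\ell$ travel together under $T_\ell$. We make no claim in that case. We do not treat equal densities, and the proof gives no rate of convergence. Some hypothesis beyond ergodicity is needed, since a spatially periodic configuration has a finite orbit.
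\end{remark}

\section{The KKR bijection and the cuts}\label{sec:KKR}

\subsection{Concatenation}

We use the following three known facts; see \cite{KKR,KR,KOSTY} and the account in \cite[Section 3]{IKT}. A string is \textit{singular} if its rigging equals its vacancy.

\begin{description}
\item[(K1)] The word of a rigged configuration is found from right to left. Put $i_0=1$. For $a=1,2,\dots$, select a shortest singular string of level $a$ and length at least $i_{a-1}$, and call its length $i_a$. Stop at the first level $a\le\kappa+1$ that has no such string. The last letter is $a-1$. Now decrease $n$ by one, shorten each selected string by one and make it singular again, keep all other riggings, and repeat.
\item[(K2)] The number of letters $\ge a$ in $w$ is $\sum_i i\,m_{(a,i)}(w)$.
\item[(K3)] If a highest word ends with sufficiently many zeros, then its image under $T_\ell$ is highest, has the same vector $m$, and has riggings $J_\alpha(k)+\omega_\alpha$.
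\end{description}

By (K2), a highest word of length $n$ has $\|m\|\le\kappa n$ and $v_\alpha\le2n$, and it has no string longer than $n$.

\begin{lemma}\label{lem:concat}
If $w_1$ and $w_2$ are highest, then $\sigma_\alpha(w_1w_2)=\sigma_\alpha(w_1)\sigma_\alpha(w_2)$ for all $\alpha$.
\end{lemma}

\begin{proof}
The right side describes the union of the two rigged configurations, with the riggings of $w_2$ increased by $v(w_1)$. Its vacancy is $v(w_1)+v(w_2)$. By induction on the length of $w_2$, it suffices to show that the step (K1) for the union can select the same strings as for $w_2$ alone, and stops at the same level.

A string of $w_2$ is singular in the union exactly when it is singular in $w_2$. A string of $w_1$ of species $(a,i)$ can be singular in the union only if $v_{(a,i)}(w_2)=0$. So suppose that the step for $w_2$ reaches level $a$, and that $v_{(a,i)}(w_2)=0$ for some $i\ge i_{a-1}$. We must find a singular string of $w_2$ of level $a$ with length in $[i_{a-1},i]$. For the word $w_2$, of length $n$, we have
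\[
2v_{(a,j)}-v_{(a,j-1)}-v_{(a,j+1)}=m_{(a-1,j)}-2m_{(a,j)}+m_{(a+1,j)},
\]
where $v_{(a,0)}=0$, $m_{(0,j)}=n\one(j=1)$ and $m_{(\kappa+1,j)}=0$. Hence $v_{(a,j)}=m_{(a,j)}=0$ implies $v_{(a,j-1)}=m_{(a-1,j)}=0$. Since $m_{(a-1,i_{a-1})}>0$, descending from $j=i$ we meet some $j\ge i_{a-1}$ with $v_{(a,j)}=0$ and $m_{(a,j)}>0$. Strings of this species are singular.
\end{proof}

We record some words for later use. For $1\le a\le\kappa$, take $n=a$, $m_{(b,1)}=\max(a-b,0)$ and no other strings. Then $v_{(b,i)}=\one(b=a)$. Concatenating the corresponding words gives a highest word $w_*$ with $v_\alpha(w_*)=1$ for all $\alpha$. Given $\beta\in\cA$, let $w$ consist of $2|\beta|$ copies of $w_*$. Since $v(w)-Ae_\beta\ge0$, there is a highest word $w'$ of the same length with
\begin{equation}\label{eq:pair}
m(w')=m(w)+e_\beta,\qquad v(w')=v(w)-Ae_\beta .
\end{equation}

\subsection{Cuts of a random configuration}

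If $x<x'$ and $x'$ is a cut, then $x$ is a cut if and only if $X(x,x']$ is highest. Therefore, replacing the word between two cuts by a highest word of the same length does not affect the blocks outside it. For a highest word $w$ of length $n$, let
\[
\cE_w=\{X(0,n]=w\text{ and $n$ is a cut}\}.
\]
Call an ergodic law $\pi$ \textit{regular} if $p_0>\dots>p_\kappa$ and $\pi(\cE_w)>0$ for all highest $w$.

\begin{lemma}\label{lem:cuts}
Admissible laws are regular. For a regular law there are a constant $c_0\in(0,1]$ and vectors $\xi$ and $\varphi=\delta-A\xi$, with
\[
\xi_\alpha>0,\qquad \|\xi\|<\infty,\qquad c_0\le\varphi_\alpha\le2,
\]
such that the following hold almost surely.
\begin{description}
\item[(i)] The cuts are unbounded in both directions, and the block containing $x$ has length $o(|x|)$.
\item[(ii)] If one of the cuts $x<x'$ is fixed and the other tends to infinity, then $\|m(X(x,x'])-(x'-x)\xi\|=o(x'-x)$.
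\item[(iii)] In both directions, $\sigma_\alpha(X)$ has the word frequencies of a deterministic ergodic law $\nu_\alpha$. Moreover $\nu_\alpha[\bullet]=\xi_\alpha/\zeta_\alpha$, where $\zeta=\xi+\varphi$.
\end{description}
\end{lemma}

\begin{proof}
Let $\pi$ be admissible. Almost surely there is $L$ such that, for all $x\ge L$, the numbers of letters $0,1,\dots,\kappa$ in $X(0,x]$ are decreasing. Sorting $X(0,L]$ into increasing order makes $0$ a cut, and we can then write $w$ just to the left of it. Thus almost every configuration is a finite modification of one in a fixed translate of $\cE_w$. By finite energy, $\pi(\cE_w)>0$.

Now let $\pi$ be regular. Given a cut at $0$, the blocks form an ergodic sequence with finite mean length, by Kac's lemma. This gives (i). The ergodic theorem applies to each $m_\alpha$ and to $\|m\|$, which gives (ii). The law $\nu_\alpha$ is a factor of the tower over the block sequence whose height is the length of $\sigma_\alpha$ of the block, so it is ergodic and (iii) holds. Finally, $\xi_\beta>0$ because the word $w'$ of \eqref{eq:pair} occurs between cuts with positive frequency, and $\inf_\alpha\varphi_\alpha>0$ because $w_*$ does.
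\end{proof}

Say that configurations $X_n$ \textit{approximate} $X$ if $X_n=0$ on $(-\infty,-n]$ and $X_n=X$ on $[-n+o(n),\infty)$.

\begin{lemma}\label{lem:defined}
Let $X$ be ergodic with $p_0>\max_{a\ge1}p_a$ and with arbitrarily long runs of zeros. Almost surely the limit \eqref{eq:defT} exists, has the same densities as $X$, and is approximated by $T_\ell^tX_n$ whenever the $X_n$ approximate $X$.
\end{lemma}

\begin{proof}
Let $\ell<\infty$. A run of $r\ge\ell$ zeros empties the carrier and leaves a run of $r-\ell$ zeros with the same right end. So after $t$ steps, the configuration to the right of a run of $\ell t$ zeros does not depend on what was to its left. Such a run occurs within distance $o(n)$ to the right of $-n+o(n)$. The densities are preserved because the load is bounded.

For $\ell=\infty$ it suffices to treat one operator $\mathsf K_a$ and iterate. Define $\mathsf K_aX$ using the load
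\[
W(x)=\max_{z\le x}\big(\#\{a\text{'s in }X(z,x]\}-\#\{0\text{'s in }X(z,x]\}\big).
\]
Since $p_a<p_0$, this is finite and is $o(|x|)$, so $\mathsf K_aX$ has the same densities as $X$. At the point $-n+o(n)$ from which $X_n$ and $X$ agree, both loads are $o(n)$. By the negative drift, the larger one vanishes within $o(n)$ further sites, and from there on the loads coincide.
\end{proof}

\section{Linearization on the whole line}\label{sec:linear}

\subsection{States and flows}

A \textit{staircase} is a translate $\gamma\subset\mathbb R^2$ of a bi-infinite up-right lattice path, such that $\gamma$ contains the origin. The origin need not be a vertex. We read a horizontal step as $\bullet$ and a vertical step as $\circ$. For a family $s=(\gamma_\alpha)_{\alpha\in\cA}$ of staircases, put
\[
r_\alpha(s)=\sup\{r\ge0:\{0\}\times[-r,r]\subset\gamma_\alpha\}.
\]
We call $s$ a \textit{state} if it has the following two properties.
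\begin{itemize}
\item $r_\alpha/|\alpha|\to\infty$ as $|\alpha|\to\infty$.
\item $H+AN\in\Z^{\cA}$ for one, and hence every, choice of vertices $(N_\alpha,H_\alpha)$ of $\gamma_\alpha$ with $N$ finitely supported.
\end{itemize}
Let $\cS$ be the set of states, and $\cS_0$ the set of states in which the origin is a vertex of every staircase. A \textit{gauge} is a function $\psi$ with values in $\Z_{\ge0}$ and $\psi(i)/i\to\infty$. We put $\cS^\psi=\{s\in\cS:r_\alpha\ge\psi(|\alpha|)\text{ for all }\alpha\}$.

The \textit{current step} of $\gamma_\alpha$ is the step that contains the origin other than as its terminal point. The \textit{coordinates} of $s$ are the letters $\sigma_\alpha(k)$, $k\in\Z$, indexed so that the current step has index $0$, together with the \textit{offsets} in $[0,1)$ of the origin along the current steps. Each coordinate gets the discrete topology, and $\cS$ gets the product topology.

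For $\|u\|<\infty$, let $\rho_i\in\mathbb R^\kappa$ have entries $\sum_{j\ge i}u_{(a,j)}$. Then
\begin{equation}\label{eq:posdef}
u\cdot Au=\sum_{i\ge1}\rho_i\cdot C\rho_i,\qquad (Au)_{(a,i)}=\sum_{j\le i}(C\rho_j)_a .
\end{equation}
In particular, $A$ is positive definite. Let $\mathcal G$ be the group of all $g\in\Z^{\cA}$ with $\sup_\alpha|g_\alpha|/|\alpha|<\infty$.

\begin{lemma}\label{lem:flow}
For $s\in\cS$ and $g\in\mathcal G$, the system
\begin{equation}\label{eq:bethe}
H+AN=g,\qquad (N_\alpha,H_\alpha)\in\gamma_\alpha\quad\text{for all }\alpha
\end{equation}
has a unique real solution $(N(s,g),H(s,g))$ with $N$ finitely supported. Given $\psi$ and $M$, there is $K_0$ with the following property. If $s\in\cS^\psi$ and $|g_\alpha|\le M|\alpha|$ for all $\alpha$, then $N$ is supported in $\cA_{K_0}$, it is the unique solution of the system restricted to $\cA_{K_0}$, and $|N_\alpha|\le K_0$, $|H_\alpha|\le K_0|\alpha|$.
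\end{lemma}

\begin{proof}
We use only the bound on $r_\alpha$ and the fact that each $\gamma_\alpha$ is a maximal monotone graph through the origin. Two solutions satisfy
\[
0\le(N-N')\cdot(H-H')=-(N-N')\cdot A(N-N'),
\]
so they coincide. The same applies to the restricted systems.

Each $\gamma_\alpha$ is the subdifferential of a closed convex function $F_\alpha\ge0$ with $F_\alpha(0)=0$. For any $K$, the minimizer of $\frac12N\cdot AN-g\cdot N+\sum_\alpha F_\alpha(N_\alpha)$ over $\mathbb R^{\cA_K}$ solves the system restricted to $\cA_K$. It satisfies
\[
N\cdot AN=\sum_\alpha N_\alpha(g_\alpha-H_\alpha).
\]
If $N_\alpha\ne0$, then $N_\alpha H_\alpha\ge|N_\alpha|r_\alpha$. So only the finitely many $\alpha$ with $\psi(|\alpha|)<M|\alpha|$ can give positive terms. By \eqref{eq:posdef}, $\sum_i|\rho_i|^2$ is therefore bounded in terms of $\psi$ and $M$ alone. Hence $|N_\alpha|\le c$ and $|(AN)_\alpha|\le c|\alpha|^{1/2}$ for all $\alpha$, with $c$ independent of $K$. Choose $K$ so that $\psi(i)>Mi+ci^{1/2}$ for $i>K$. Then $(0,g_\alpha-(AN)_\alpha)\in\gamma_\alpha$ for $\alpha\notin\cA_K$, and we have solved the full system.
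\end{proof}

Let $\Phi_gs$ be the state with staircases $\gamma_\alpha-(N_\alpha,H_\alpha)$. By uniqueness, $\Phi_g\Phi_{g'}=\Phi_{g+g'}$. For fixed $\psi$ and $M$ as in Lemma \ref{lem:flow}, each coordinate of $\Phi_gs$ depends on only finitely many coordinates of $s$ and $g$. In particular $\Phi_g$ is continuous on each $\cS^\psi$, and
\begin{equation}\label{eq:trunc}
\Phi_{\one_{\cA_K}g}\,s\longrightarrow\Phi_gs\qquad\text{as }K\to\infty .
\end{equation}

\begin{lemma}\label{lem:compact}
Each $\cS^\psi$ is compact, and $\cS_0\cap\cS^\psi$ is open and closed in it. For every $s\in\cS$ there is a finitely supported $g\in\mathcal G$ with $\Phi_gs\in\cS_0$.
\end{lemma}

\begin{proof}
Let $s\in\cS^\psi$, and let $(N_\alpha,H_\alpha)$ be the initial vertex of the current step. The support $F$ of $N$ lies in the finite set where $\psi(|\alpha|)=0$. Since $H=0$ on $F$, the vector $A_{FF}N_F$ is integral. So $N$ and $H$ have denominators dividing $\det A_{FF}$, and the offsets range over a finite set. The conditions defining $\cS^\psi$ are closed, which proves compactness. Also, $s\in\cS_0$ if and only if $F$ is empty, which proves the second claim.

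The vector $AN$ is bounded, so $(0,-(AN)_\alpha)$ is a vertex of $\gamma_\alpha$ for all large $|\alpha|$. If we use these vertices in place of the previous ones, then $g=H+AN$ is finitely supported, and $\Phi_gs\in\cS_0$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $g=x\delta+t\omega$. Then $N,H\ge0$ if $x,t\ge0$, and $N,H\le0$ if $x,t\le0$. Moreover, $|H_\alpha(s,t\omega)|\le2|t||\alpha|$.
\end{lemma}

\begin{proof}
By reflection through the origin we may assume $x,t\ge0$. Replace the part of each $\gamma_\alpha$ before the origin by the negative vertical axis. The proof of Lemma \ref{lem:flow} gives a solution for these graphs, and it has $N\ge0$. If also $H\ge0$, then it solves the original system.

Put $E^{(a)}_i=\sum_j\min(i,j)N_{(a,j)}$ and $E^{(0)}=E^{(\kappa+1)}=0$. Fix $a$, and write $H_i=H_{(a,i)}$ and $H_0=0$. Then
\[
H_i=g_{(a,i)}+E^{(a-1)}_i+E^{(a+1)}_i-2E_i^{(a)} .
\]
The first three terms are concave in $i$ when extended by $0$ at $i=0$. Hence $2H_i-H_{i-1}-H_{i+1}\ge-2N_{(a,i)}$. The sequence $H_i$ is eventually nondecreasing, so it has a minimum. If the minimum were negative, then at the first minimizer the left side would be negative while $N_{(a,i)}=0$. This is impossible, so $H\ge0$.

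For $x=0$ we now have $\sum_bC_{ab}E^{(b)}_i\le ti\,\one(a=1)$. The entries of $C^{-1}$ are nonnegative and those of its first column are at most $1$. Thus $E_i^{(a)}\le ti$, which gives $H_i\le2ti$.
\end{proof}

\subsection{The state of a configuration}

Let $X$ have a regular law and let $z$ be a cut. Draw each $\sigma_\alpha(X)$ as a staircase whose origin is the vertex corresponding to $z$, and call this family $s^z(X)$. By Lemma \ref{lem:cuts} (ii), the height reached at a distant cut $x$ has absolute value at least $c_0|x|/2$, simultaneously for all species. By (i), the strings of a block near $x$ have length $o(|x|)$. Hence $s^z(X)\in\cS_0$ almost surely.

Lemma \ref{lem:concat} gives $s^{z'}(X)=\Phi_{(z'-z)\delta}s^z(X)$ for any two cuts. We may therefore define
\[
s(X)=\Phi_{-z\delta}\,s^z(X),\qquad s_t(X)=\Phi_{-t\omega}\,s(X).
\]
Then $s_t(\theta X)=\Phi_\delta s_t(X)$.

Conversely, call $x$ a \textit{visit} of a state $s$ if $\Phi_{x\delta}s\in\cS_0$. Let $x<x'$ be visits. By Lemma \ref{lem:mono} and \eqref{eq:bethe}, the parts of the staircases traversed between them form a rigged configuration of length $x'-x$. Denote its highest word by $w(s;x,x')$.

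\begin{proposition}\label{prop:linear}
Let $X$ have a regular law. Almost surely, for all $t\ge0$ and all visits $x<x'$ of $s_t(X)$,
\[
(T_\ell^tX)(x,x']=w(s_t(X);x,x').
\]
\end{proposition}

\begin{proof}
Take cuts $z<x$ and $z'>x'$, and let $(m,J)$ be the rigged configuration of $X(z,z']$. Let $(N,H)$ and $(N',H')$ solve \eqref{eq:bethe} for $s^z(X)$, with $g=(x-z)\delta-t\omega$ and $g=(x'-z)\delta-t\omega$ respectively. They are integer vectors, and $N\le N'$. We have
\[
N=N(s(X),x\delta-t\omega)-N(s(X),z\delta).
\]
The first term is finitely supported. For $z\le0$ the vector $N(s(X),z\delta)$ is nonpositive, and each of its entries tends to $-\infty$ with $z$. So $N\ge0$ if $z$ is far enough to the left. Likewise $N'\le m$ if $z'$ is far enough to the right.

Append many zeros to $X(z,z']$ and apply $T_\ell^t$. By (K3) the new riggings are $J_\alpha(k)+t\omega_\alpha$. Since $(N_\alpha,H_\alpha)$ is a vertex of the staircase, they are at most
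\[
H_\alpha+t\omega_\alpha=\big((x-z)\delta-AN\big)_\alpha
\]
for $k\le N_\alpha$, and at least this number for $k>N_\alpha$. The same holds for $x'$ and $N'$. Thus the new rigged configuration is the concatenation of three rigged configurations. The first has length $x-z$, and the second is that of $w(s_t(X);x,x')$. By Lemma \ref{lem:concat}, the evolved word equals $w(s_t(X);x,x')$ on $(x,x']$. Now let $z\to-\infty$, noting that letters to the right of $x'$ have no influence on this interval.
\end{proof}

\section{Estimates uniform in time}\label{sec:estimates}

In this section and the next two, $X$ has an admissible law $\pi$ unless stated otherwise, and $2\le\ell\le\infty$. We write $s_t=s_t(X)$.

\subsection{Tightness}

Let $D$ be the diagonal matrix with entries $\varphi_\alpha/\xi_\alpha$, and put $B=D+A$. Then $B\xi=\delta$. For $I\subseteq\cA$, let $\cV(I)$ be the Banach space of vectors supported in $I$ with finite norm $\sup_\alpha|u_\alpha|/\xi_\alpha$. Since $\|\xi\|<\infty$, the form $u\cdot Bu'$ converges absolutely and is symmetric on $\cV=\cV(\cA)$.

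\begin{lemma}\label{lem:dress}
For every $I\subseteq\cA$, the map $\one_IB:\cV(I)\to\ell^\infty(I)$ is an isomorphism. There are constants $c_\alpha$ such that every solution of \eqref{eq:bethe} with bounded $g$ satisfies
\begin{equation}\label{eq:dress}
|N_\alpha-(B^{-1}g)_\alpha|\le c_\alpha\sum_\beta|\varphi_\beta N_\beta-\xi_\beta H_\beta| .
\end{equation}
\end{lemma}

\begin{proof}
The map $D$ is an isomorphism because $c_0\le\varphi_\alpha\le2$. The map $\one_IA$ is the norm limit of the finite rank maps $\one_IA\one_{\cA_K}$, so it is compact. Their sum is injective because $u\cdot Bu>0$ for $u\ne0$. The Fredholm alternative gives the first claim.

For the second, let $f=B^{-1}e_\alpha\in\cV$. Since $BN-g=DN-H$, we have $N_\alpha-(B^{-1}g)_\alpha=f\cdot(DN-H)$.
\end{proof}

Write $N^t(x)=N(s_t,x\delta)$ and $H^t(x)=H(s_t,x\delta)$. As functions of $x$, these have ergodic increments, which are nonnegative by Lemma \ref{lem:mono}.

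\begin{lemma}\label{lem:LLN}
The following hold.
\begin{description}
\item[(i)] $\EE N^t(x)=x\xi$ and $\EE H^t(x)=x\varphi$.
\item[(ii)] $\sup_t\EE\|N^t(x)-x\xi\|=o(|x|)$ as $|x|\to\infty$.
\item[(iii)] For each $\eps>0$ there is $L$ such that, for every $t$, with probability at least $1-\eps$ we have $|H^t_\alpha(x)|\ge c_0|x|/4$ for all $\alpha$ and all $|x|\ge L$.
\item[(iv)] For each $\eps>0$ there is a gauge $\psi$ with $\PP(s_t\in\cS^\psi)\ge1-\eps$ for every $t$.
\end{description}
\end{lemma}

\begin{proof}
(i) With $U(X)=N(s(X),-t\omega)$, the group property gives $N^t(x)=N^0(x)+U(\theta^xX)-U(X)$. So $N_\alpha^t(x)/x\to\xi_\alpha$ in probability, by Lemma \ref{lem:cuts}. The ergodic theorem for nonnegative variables identifies the mean. The argument for $H$ is the same.

(ii) Fix $\beta$. Give a step of $\gamma_\beta$ the value $h=\varphi_\beta$ if it is horizontal and $h=-\xi_\beta$ if it is vertical. Then $|h|\le2$, and $h$ has mean zero under $\nu_\beta$. Let $\bar h$ be the absolute value of the average of $h$ over $M$ consecutive steps, starting from the given one. For every arc $\Gamma$ of the staircase,
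\[
\Big|\int_\Gamma h\Big|\le\int_\Gamma\bar h+4M .
\]
Apply this to the arc traversed between $x$ and $x+L$, and average over $x$. Almost every point of the staircase lies in at most $L$ of these arcs. By (i), Lemma \ref{lem:cuts} (iii) and the ergodic theorem,
\[
\EE|\varphi_\beta N^t_\beta(L)-\xi_\beta H^t_\beta(L)|\le L\zeta_\beta\int\bar h\,d\nu_\beta+4M .
\]
The integral tends to $0$ as $M\to\infty$ because $\nu_\beta$ is ergodic. So the left side is $o(L)$, uniformly in $t$. By (i) it is also at most $4L\xi_\beta$, which is summable in $\beta$. Now \eqref{eq:dress} gives $\sup_t\EE|N^t_\alpha(L)-L\xi_\alpha|=o(L)$ for each $\alpha$. This quantity is at most $2L\xi_\alpha$, and $\|\xi\|<\infty$, so (ii) follows for $x>0$. Stationarity gives it for $x<0$.

(iii) By (ii), the triangle inequality and the maximal ergodic inequality for $\theta^{\pm L}$, we can choose $L$ such that for every $t$, with probability at least $1-\eps$,
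\[
\|N^t(kL)-kL\xi\|\le c_0|k|L/4\qquad\text{for all }k\in\Z.
\]
Since $H^t(x)-x\varphi=-A(N^t(x)-x\xi)$, this gives $|H^t_\alpha(kL)|\ge c_0|k|L/2$. Monotonicity covers the remaining $x$.

(iv) Work on the event in (iii), and put $x_\alpha=L+\lceil4M|\alpha|/c_0\rceil$. If $r_\alpha(s_t)<M|\alpha|$, then a whole horizontal step of $\gamma_\alpha$ is traversed between $-x_\alpha$ and $x_\alpha$. By (i), this has probability at most $2x_\alpha\xi_\alpha$, which is summable in $\alpha$. Choose $K_1<K_2<\cdots$ so that for each $M$ the sum over $\alpha\notin\cA_{K_M}$ is at most $2^{-M}\eps$. Then $\psi(i)=i\cdot\#\{M:K_M<i\}$ satisfies (iv) with $2\eps$ in place of $\eps$.
\end{proof}

\subsection{Sources and limit points}

Every step of a staircase of $s_t$ comes from a block of $X$. Let $\lambda_\alpha(k)\in\Z$ be the cut at which the block of the step $\sigma_\alpha(k)$ begins. We call $Y_\alpha=\lambda_\alpha(0)$ the \textit{source} of $\alpha$; it depends on $X$ and $t$. The next lemma says that $X$ looks typical from a source.

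\begin{lemma}\label{lem:source}
For each $\alpha$ and $\eps>0$ there is $\eta>0$ such that $\pi(E)<\eta$ implies $\PP(\theta^{Y_\alpha}X\in E)<\eps$ for all $t$.
\end{lemma}

\begin{proof}
Let $n_\alpha(X)$ be the length of $\sigma_\alpha$ of the block beginning at $0$, with $n_\alpha=0$ if $0$ is not a cut. Then $\EE n_\alpha=\zeta_\alpha<\infty$.

Suppose that the current steps of species $\alpha$ in $\Phi_{x\delta}s_t$ and $\Phi_{(x+L)\delta}s_t$ are different steps. Then send unit mass from $x$ to the cut at which the block of the first of them begins. By monotonicity, each step accounts for at most $L$ senders. By stationarity, the expected masses sent and received at $0$ are equal, and this remains true if we only count receivers $z$ with $\theta^zX\in E$. Hence
\[
\PP(\theta^{Y_\alpha}X\in E)\le\PP\big(H^t_\alpha(L)<1\big)+L\,\EE[n_\alpha\one_E].
\]
Choose $L$ by Lemma \ref{lem:LLN} (iii), and then choose $\eta$.
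\end{proof}

Let $\hat s_t$ consist of $s_t$ and all the differences
\[
\Delta_{\alpha\alpha'}(k,k')=\lambda_\alpha(k)-\lambda_{\alpha'}(k'),
\]
regarded as elements of the compact space $\Z\cup\{\pm\infty\}$. We abbreviate $\Delta_{\alpha\alpha'}=\Delta_{\alpha\alpha'}(0,0)=Y_\alpha-Y_{\alpha'}$. The maps $\Phi_g$ act on such enriched states by reindexing the steps.

By Lemmas \ref{lem:compact} and \ref{lem:LLN} (iv), the laws of $\hat s_t$ are tight. Fix a subsequence of times $t\to\infty$ along which they converge to a law $\hat\nu$, and let $\nu$ be its marginal on $\cS$. By tightness and the Tietze extension theorem, expectations converge for every bounded function that is continuous on each of the sets $\{s\in\cS^\psi\}$. In particular, $\hat\nu$ is $\Phi_\delta$-invariant.

\begin{lemma}\label{lem:limit}
The following hold $\hat\nu$-almost surely, for all $\alpha$.
\begin{description}
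\item[(i)] In both directions, $\sigma_\alpha$ has the frequencies $\nu_\alpha$. Also $\Delta_{\alpha\alpha}(k,0)$ is finite and equals $k/\zeta_\alpha+o(|k|)$.
\item[(ii)] $\|N(s,x\delta)-x\xi\|=o(|x|)$.
\item[(iii)] For every bounded $g\in\mathcal G$, with $u=B^{-1}g$, we have $N_\alpha(s,ng)/n\to u_\alpha$ and $H_\alpha(s,ng)/n\to(Du)_\alpha$ as $n\to\infty$.
\end{description}
\end{lemma}

\begin{proof}
(i) Fix a word and an accuracy. Let $E_n$ be the event that $0$ is a cut and that, for some step of species $\alpha$ in the block beginning at $0$ and some $k\ge n$, the frequency of the word in the next or previous $k$ steps is not within that accuracy of its $\nu_\alpha$-probability. Then $\pi(E_n)\to0$, so $\sup_t\PP(\theta^{Y_\alpha}X\in E_n)\to0$ by Lemma \ref{lem:source}. The corresponding event for the current step of a state is open, so the bound passes to $\hat\nu$. The same argument applies to the size and the growth of $\Delta_{\alpha\alpha}(k,0)$.

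(ii) By Lemma \ref{lem:LLN} (ii) and Fatou's lemma, the left side has mean $o(|x|)$ under $\nu$. It is subadditive in $x$, so Kingman's theorem applies.

(iii) Let $P_K(h)$ be the number of horizontal steps with height in $[-h,h]$ in all the staircases $\gamma_\beta$, $\beta\notin\cA_K$. By (ii), $H_\beta(s,x\delta)/x\to\varphi_\beta$ uniformly in $\beta$. So for large $h$, all these steps are traversed while $|x|\le 2h/c_0$. Using (ii) again,
\[
\limsup_{h\to\infty}\frac{P_K(h)}h\le\frac4{c_0}\sum_{\beta\notin\cA_K}\xi_\beta .
\]
Let $|g_\beta|\le M$ for all $\beta$, and let $(N,H)$ be the solution for $ng$. The terms $N_\beta H_\beta$ are nonnegative, and $N\cdot H\le N\cdot ng\le Mn\sum_\beta|N_\beta|$. Splitting the species according to whether $|H_\beta|\le M'n$, we get for every $M'>0$
\[
\sum_{\beta\notin\cA_K}|N_\beta|\le P_K(M'n)+\frac M{M'}\sum_\beta|N_\beta| .
\]
With $K=0$ and $M'=2M$ this shows that $\sum_\beta|N_\beta|=O(n)$. Hence $|H_\beta|=O(n|\beta|)$ uniformly in $\beta$, by \eqref{eq:bethe}. Taking first $M'$ and then $K$ large, we see that the species outside $\cA_K$ contribute an arbitrarily small multiple of $n$ to the sum in \eqref{eq:dress}. Each remaining term is $o(n)$, because $\gamma_\beta$ has asymptotic slope $\varphi_\beta/\xi_\beta$ by (i). This proves the claim for $N_\alpha$, and the slope gives it for $H_\alpha$.
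\end{proof}

\section{Separation of the sources}\label{sec:separation}

From now on $\kappa\ge2$. The aim of this section is the following statement.

\begin{proposition}\label{prop:inv}
The law $\nu$ is invariant under $\Phi_{e_\alpha}$ for every $\alpha\in\cA$.
\end{proposition}

Under $\hat\nu$, define the random sets
\[
R^+_\alpha=\{\alpha':\Delta_{\alpha'\alpha}=+\infty\},\qquad R^-_\alpha=\{\alpha':\Delta_{\alpha'\alpha}>-\infty\},\qquad I_\alpha=R^-_\alpha\setminus R^+_\alpha .
\]
The sets $I_\alpha$ partition $\cA$ into \textit{clusters} of species whose sources stay within bounded distance of each other. By Lemma \ref{lem:limit} (i), none of these sets is changed by the maps $\Phi_g$. For $R\subseteq\cA$ and $\beta\in\cA$, put
\[
g(R,\beta)=\one_RAe_\beta-A\one_Re_\beta .
\]
Its entry at $\alpha'$ is $(\one(\alpha'\in R)-\one(\beta\in R))A_{\alpha'\beta}$, which is at most $2|\beta|$ in absolute value.

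\begin{lemma}\label{lem:surgery}
For all $\alpha,\beta$ and both signs, the map $\hat s\mapsto\Phi_{g(R^\pm_\alpha(\hat s),\beta)}\hat s$ preserves $\hat\nu$.
\end{lemma}

\begin{lemma}\label{lem:single}
Almost surely under $\hat\nu$, every cluster consists of a single species.
\end{lemma}

We prove the two lemmas in the following subsections. First we deduce the proposition.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:inv}}]
Condition $\hat\nu$ on all the sets $R_\alpha^\pm$. The maps of Lemma \ref{lem:surgery} preserve these sets, so they preserve almost every conditional law. Since $g(I_\alpha,\beta)=g(R^-_\alpha,\beta)-g(R^+_\alpha,\beta)$, we obtain from Lemma \ref{lem:surgery} alone that
\begin{equation}\label{eq:condinv}
\text{the conditional law is invariant under $\Phi_{g(I,\beta)}$ for every cluster $I$ and every $\beta$.}
\end{equation}
By Lemma \ref{lem:single} we may take $I=\{\alpha\}$. Let $\beta$ have length one and lie on a level adjacent to that of $\alpha$. Then $g(I,\beta)=-e_\alpha$.
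\end{proof}

\subsection{Local modification and proof of Lemma \ref{lem:surgery}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:surgery}}]
Let $G$ be a continuous function of finitely many coordinates of $\hat s$, with $0\le G\le1$. It suffices to show that
\begin{equation}\label{eq:goal}
\int G\big(\Phi_{g(R^\pm_\alpha,\beta)}\hat s\big)\,d\hat\nu\le\int G\,d\hat\nu,
\end{equation}
since the same inequality for $1-G$ then gives equality.

\smallskip
\textit{Step 1: a change of measure.} Let $w,w'$ be the words in \eqref{eq:pair}, and let $n$ be their length. Let $\tau:\cE_w\to\cE_{w'}$ replace $w$ by $w'$, and put $\tau_z=\theta^{-z}\tau\theta^z$. By finite energy, $\tau$ and its inverse preserve null sets. So there are functions $f,f'$ with values in $[0,1]$, supported on $\cE_w$ and $\cE_{w'}$, such that $\tau$ carries the measure $f\pi$ to $f'\pi$ and $q:=\EE f=\EE f'>0$.

For an integer $L$, let $\Lambda=(L,2L]$ for the sign $+$ and $\Lambda=[-2L,-L)$ for the sign $-$. Applying the change of measure for each $z\in\Z$ and summing, we obtain
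\begin{equation}\label{eq:change}
\EE\Big[\frac1L\sum_{z}f(\theta^zX)\,G(\hat s_t(\tau_zX))\,\one\big(z\in Y_\alpha(\tau_zX)+\Lambda\big)\Big]
=\EE\Big[G(\hat s_t)\,\frac1L\sum_{z\in Y_\alpha+\Lambda}f'(\theta^zX)\Big].
\end{equation}

\smallskip
\textit{Step 2: a good event.} Fix $0<\eps<q/4$. Take $\psi$ from Lemma \ref{lem:LLN} (iv), put $M=2|\beta|$, and take $K_0$ from Lemma \ref{lem:flow}. Choose $K\ge\max(K_0,n,|\alpha|,|\beta|)$ such that $\psi(i)>K_0i+M$ for $i>K$, and such that $G$ involves only species in $\cA_K$ and indices $|k|\le K$. For $s\in\cS^\psi$ and any $R$, the map $\Phi_{g(R,\beta)}$ moves the current step of each species in $\cA_K$ by at most $K'=K_0(K+1)+1$ places.

We can choose $L_0$, and then $L\ge(L_0+n)/\eps$, so that each of the following has probability at least $1-\eps$ for all large $t$ in our subsequence.
\begin{description}
\item[(a)] $s_t\in\cS^\psi$.
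\item[(b)] $|\lambda_{\alpha'}(k)-Y_{\alpha'}|\le L_0$ for all $\alpha'\in\cA_K$ and $|k|\le K+K'$.
\item[(c)] The averages of $f(\theta^zX)$ and of $f'(\theta^zX)$ over $z\in Y_\alpha+\Lambda$ are within $\eps$ of $q$.
\item[(d)] No $\alpha'\in\cA_K$ has $L/2<|\Delta_{\alpha'\alpha}|\le3L$.
\end{description}
For (b) and (c) we use Lemma \ref{lem:source} and the ergodic theorem. For (d) we take $L$ so large that
\begin{equation}\label{eq:gap}
\hat\nu\big(L/2<|\Delta_{\alpha'\alpha}|<\infty\text{ for some }\alpha'\in\cA_K\big)<\eps .
\end{equation}
Let $R_L$ be the set of $\alpha'\in\cA_K$ with $\Delta_{\alpha'\alpha}>3L$ for the sign $+$, and with $\Delta_{\alpha'\alpha}\ge-3L$ for the sign $-$.

\smallskip
\textit{Step 3: the effect of the modification.} Suppose that (a)--(d) hold, that $z\in Y_\alpha+\Lambda$, and that $\theta^zX\in\cE_w$. Put $R=R_L$ and $g=g(R,\beta)$. We claim that
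\begin{equation}\label{eq:effect}
G(\hat s_t(\tau_zX))=G(\Phi_g\hat s_t(X)),\qquad|Y_\alpha(\tau_zX)-Y_\alpha(X)|\le L_0 .
\end{equation}
Consider the steps $\sigma_{\alpha'}(k)$ of $s_t(X)$ with $\alpha'\in\cA_K$ and $|k|\le K+K'$. By (b) and (d), they come from blocks to the right of $z+n$ if $\alpha'\in R$, and from blocks to the left of $z$ otherwise.

Compare the staircases of $s^z(X)$ and $s^z(\tau_zX)$. They agree before the origin. By \eqref{eq:pair}, after the modified word the second family is the translate of the first by $(e_\beta,-Ae_\beta)$. Put $h=-z\delta-t\omega$, so that $s_t=\Phi_hs^z$ for both configurations. Let $(N,H)$ solve \eqref{eq:bethe} for $s^z(X)$ and $h+g$, and put
\[
N'=N+\one_Re_\beta,\qquad H'=H-\one_RAe_\beta .
\]
Then $H'+AN'=h$ by the definition of $g$. For $\alpha'\in\cA_K$, the point $(N'_{\alpha'},H'_{\alpha'})$ lies on the modified staircase. It has the same offset as $(N_{\alpha'},H_{\alpha'})$ has on the original one, and the steps within $K$ places of the two points are the same and come from the same blocks. For $\alpha'\notin\cA_K$, neither word has a string of species $\alpha'$, so the horizontal steps have only moved vertically, by at most $M$. Since $r_{\alpha'}(\Phi_gs_t)>M$, the point again lies on the modified staircase. Hence $(N',H')$ is the solution for $s^z(\tau_zX)$ and $h$. This proves \eqref{eq:effect}.

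\smallskip
\textit{Step 4: conclusion.} On the left side of \eqref{eq:change}, keep only the event (a)--(d), and drop the $L_0$ points at each end of $Y_\alpha(X)+\Lambda$ as well as all $z$ outside this interval. By \eqref{eq:effect},
\[
(q-3\eps)\big(\EE\,G(\Phi_{g(R_L,\beta)}\hat s_t)-4\eps\big)\le(q+\eps)\,\EE\,G(\hat s_t)+\eps .
\]
The integrand on the left is continuous on each set $\{s\in\cS^{\psi'}\}$, so we may pass to the limit $\hat\nu$. For $s\in\cS^\psi$, the value $G(\Phi_{g(R,\beta)}\hat s)$ depends on $R$ only through $R\cap\cA_K$. By \eqref{eq:gap}, $R_L=R^\pm_\alpha\cap\cA_K$ outside an event of probability $\eps$. So replacing $R_L$ by $R^\pm_\alpha$ changes the integral by at most $2\eps$. Letting $\eps\to0$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:single}}

The flows in \eqref{eq:condinv} must move all species of a cluster at the same speed. We show that this leaves only two possibilities, and then exclude one of them.

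\begin{proof}[\textbf{Proof of Lemma \ref{lem:single}}]
Work under a conditional law as in \eqref{eq:condinv}, and let $I$ be a cluster with at least two elements.

\smallskip
\textit{Step 1: the restrictions to $I$ of $\delta$ and of all $Ae_\beta$, $\beta\notin I$, lie on one line.} Take distinct $\alpha,\alpha'\in I$, and put
\[
d=\frac{e_\alpha}{\xi_\alpha}-\frac{e_{\alpha'}}{\xi_{\alpha'}},\qquad f=B^{-1}d .
\]
Let $g=g(I,\beta)$ and $u=B^{-1}g$. By Lemma \ref{lem:limit} (iii), $\Phi_{ng}$ moves the current step of $\alpha$ by $n\zeta_\alpha u_\alpha/\xi_\alpha+o(n)$ places, and similarly for $\alpha'$. By Lemma \ref{lem:limit} (i), almost surely
\[
\Delta_{\alpha\alpha'}(\Phi_{ng}\hat s)=n\,d\cdot u+o(n).
\]
The left side is finite, and by \eqref{eq:condinv} its law does not depend on $n$. Hence $f\cdot g=d\cdot u=0$.

For $\beta\notin I$ we have $g=\one_IAe_\beta$, so $A\one_If$ vanishes outside $I$. For $\beta\in I$ we have $g=-\one_{I^c}Ae_\beta$, so $A\one_{I^c}f$ vanishes on $I$. The second fact shows that $B\one_{I^c}f$ vanishes on $I$. The first shows that $B\one_{I^c}f=d-B\one_If$ vanishes outside $I$. Since $B$ is injective, $f$ is supported in $I$.

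Let $h$ be $\delta$, or $Ae_\beta$ with $\beta\notin I$. Then $f\cdot h=0$; for $h=\delta$ this is the identity $d\cdot\xi=0$. By Lemma \ref{lem:dress} there is $u'\in\cV(I)$ with $\one_IBu'=\one_Ih$, and
\[
d\cdot u'=f\cdot Bu'=f\cdot h=0 .
\]
As $\alpha,\alpha'\in I$ were arbitrary, $u'$ is a multiple of $\one_I\xi$. Thus $\one_Ih$ is a multiple of $\one_IB\one_I\xi$.

\smallskip
\textit{Step 2: $I=\cA$.} Let $a$ be the lowest level that meets $I$. The indicator of level $a$ in $I$ is the restriction of $\delta$ if $a=1$, and of $-Ae_{(a-1,1)}$ if $a\ge2$. By Step 1, for every $\beta\notin I$ the restriction of $Ae_\beta$ to $I$ is constant on level $a$ and zero on the higher levels.

If $I$ contains a species of level $b>a$, it must therefore contain all species of the levels $b-1$, $b$ and (if $b<\kappa$) $b+1$. Repeating this, $I$ contains all species of level at least $a$. So either $I$ lies in level $a$, or it consists of all the levels $\ge a$. In both cases $I$ contains two species $(a,i)$ and $(a,j)$ with $i<j$.

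If $I\ne\cA$, some level $b$ adjacent to $a$ is disjoint from $I$: take $b=a-1$ if $a\ge2$, and $b=2$ if $a=1$. But $Ae_{(b,j)}$ takes the different values $-i$ and $-j$ at our two species. This contradiction shows that $I=\cA$.

\smallskip
\textit{Step 3: $\cA$ is not a cluster.} Suppose that it is, with $\hat\nu$-probability greater than $3\eps>0$. We return to finite times, and let $(N,H)$ solve \eqref{eq:bethe} for $s(X)$ and $-t\omega$. The equation at $(1,1)$ gives
\[
t\le|H_{(1,1)}|+2\sum_\alpha|N_\alpha| .
\]
By Lemma \ref{lem:mono}, $-2t|\alpha|\le H_\alpha\le0$ and $N_\alpha\le0$. Put $x_\alpha=\lceil9t|\alpha|/c_0\rceil$. On the event of Lemma \ref{lem:LLN} (iii) at time $0$, and for large $t$, we get $|N_\alpha|\le|N^0_\alpha(-x_\alpha)|$ for all $\alpha$. The right side has mean $x_\alpha\xi_\alpha$. Since $\|\xi\|<\infty$, Markov's inequality gives $K\ge2$ such that for all large $t$, with probability at least $1-2\eps$,
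\begin{equation}\label{eq:moves}
|H_{(1,1)}|+2\sum_{\alpha\in\cA_K}|N_\alpha|\ge t/2 .
\end{equation}

Write $Y=Y_{(1,1)}$. By our supposition there is $L$ such that for all large $t$ in the subsequence, with probability at least $3\eps$, we have $|Y_\alpha-Y|\le L$ for all $\alpha\in\cA_K$. The point $(N_\alpha,H_\alpha)$ lies in the part of $\gamma_\alpha$ that comes from the block beginning at $Y_\alpha$. So on this event, Lemma \ref{lem:cuts} gives
\begin{equation}\label{eq:together}
|N_\alpha-Y\xi_\alpha|+|H_\alpha-Y\varphi_\alpha|\le|Y|/12+Z\qquad(\alpha\in\cA_K),
\end{equation}
where $Z$ is a finite random variable that does not depend on $t$. Subtract the equation at $(1,2)$ from twice the equation at $(1,1)$. Since $\ell\ge2$, this gives
\[
2H_{(1,1)}-H_{(1,2)}+2N_{(1,1)}-N_{(2,1)}=0 .
\]
The same combination of the equations $\varphi+A\xi=\delta$ gives
\[
2\varphi_{(1,1)}-\varphi_{(1,2)}+2\xi_{(1,1)}-\xi_{(2,1)}=1 .
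\]
Together with \eqref{eq:together}, these imply $|Y|\le12Z$. The left side of \eqref{eq:moves} is then at most a constant times $Z$. Thus, with probability at least $\eps$, a fixed finite random variable is at least $t/2$, for arbitrarily large $t$. This is a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Identification of the limit}

We regard $\cS_0$ as a subset of $\prod_\alpha\{\bullet,\circ\}^\Z$.

\begin{lemma}\label{lem:unique}
There is only one probability law on $\cS$ that is invariant under all $\Phi_{e_\alpha}$ and under which each $\sigma_\alpha$ almost surely has the frequencies $\nu_\alpha$. It is invariant under $\Phi_g$ for all $g\in\mathcal G$, and its restriction to $\cS_0$ is a positive multiple of $\bigotimes_\alpha\nu_\alpha$.
\end{lemma}

\begin{proof}
Let $\nu'$ be such a law. It is invariant under all $\Phi_g$ by \eqref{eq:trunc}. The shift of the single sequence $\sigma_\alpha$ is a bijection of $\cS_0$. It agrees with $\Phi_{e_\alpha}$ where $\sigma_\alpha(0)=\circ$, and with $\Phi_{Ae_\alpha}$ where $\sigma_\alpha(0)=\bullet$. So it preserves $\nu'|_{\cS_0}$.

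Take a product of cylinder functions of finitely many different $\sigma_\alpha$, and average each factor over its own shifts. The integral over $\cS_0$ does not change, and the averages converge to the $\nu_\alpha$-means. Hence $\nu'|_{\cS_0}=c\bigotimes_\alpha\nu_\alpha$ with $c=\nu'(\cS_0)$. By Lemma \ref{lem:compact}, countably many sets $\Phi_g\cS_0$ cover $\cS$. So $\nu'$ equals $c$ times a measure determined by the $\nu_\alpha$. Total mass one determines $c$ and forces $c>0$.
\end{proof}

By Lemma \ref{lem:limit} (i) and Proposition \ref{prop:inv}, every limit point $\nu$ is this law. Thus the law of $s_t$ converges to $\nu$ along all times, and $\nu$ does not depend on $\ell$.

\begin{lemma}\label{lem:ergodic}
The law $\nu$ is ergodic under $\Phi_\delta$.
\end{lemma}

\begin{proof}
Let $G$ be a bounded function of finitely many coordinates, and let $G^\pm(s)$ be the limits of the averages of $G(\Phi_{\pm x\delta}s)$ over $1\le x\le n$. Let $\Omega_0$ be the set of $s\in\cS_0$ such that, for every finitely supported $g$, the state $\Phi_gs$ satisfies $G^+=G^-$ and Lemma \ref{lem:limit} (ii). This set has full measure under $\bigotimes_\alpha\nu_\alpha$.

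Fix $\alpha$. For $k>0$, let $\iota_k$ insert a hole into $\sigma_\alpha$ at index $k$, moving the later letters to the right. We claim that for almost every $s\in\cS_0$ there is $k>0$ with $\iota_ks\in\Omega_0$. By Fubini's theorem it suffices to prove the following for each shift-invariant $\nu_\alpha$-null set $\mathcal N$: for $\nu_\alpha$-almost every $\sigma$, there are arbitrarily large $k$ with $\iota_k\sigma\notin\mathcal N$.

A shift-invariant set is $\nu_\alpha$-null exactly when $\sigma_\alpha(X)$ avoids it $\pi$-almost surely. Use \eqref{eq:pair} with $\beta$ of length one on a level adjacent to that of $\alpha$. We may choose the riggings of $w'$ so that $\sigma_\alpha(w')$ is $\sigma_\alpha(w)$ followed by one hole. By finite energy, almost surely $\sigma_\alpha(\tau_zX)\notin\mathcal N$ for every $z$ with $\theta^zX\in\cE_w$. There are arbitrarily large such $z$, which proves the claim.

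Now let $s$ and $s'=\iota_ks$ both lie in $\Omega_0$, and let $g$ be finitely supported. As $x\to\infty$, the current step of $\alpha$ in $\Phi_{g-x\delta}s$ recedes to the left of the insertion. So the solution for $s$ is also the solution for $s'$, and $G(\Phi_{g-x\delta}s')=G(\Phi_{g-x\delta}s)$ for large $x$. In the other direction, let $(N,H)$ be the solution for $s$ and $g-e_\alpha+x\delta$. For large $x$, the pair $(N,H+e_\alpha)$ is the solution for $s'$ and $g+x\delta$, and $G$ takes the same value at the two resulting states. Therefore
\[
G^+(\Phi_gs)=G^-(\Phi_gs)=G^-(\Phi_gs')=G^+(\Phi_gs')=G^+(\Phi_{g-e_\alpha}s).
\]
By Lemma \ref{lem:compact}, $G^+$ is $\nu$-almost surely invariant under every $\Phi_{e_\alpha}$. Conditioning $\nu$ on an event of positive probability defined by $G^+$ thus gives another law as in Lemma \ref{lem:unique}, which must equal $\nu$. So $G^+$ is constant.
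\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conv}}]
Since $\nu$ is ergodic and $\nu(\cS_0)>0$, the visits of $\nu$-almost every state are unbounded in both directions. By Lemma \ref{lem:concat}, the words $w(s;x,x')$ are then the restrictions of a single configuration $\cX(s)$. Every visit is a cut of $\cX(s)$. Conversely, a cut between two visits splits the word between them into two highest words, so it is a visit by Lemma \ref{lem:concat}. In particular $s(\cX(s))=s$.

(i) Let $\peq$ be the law of $\cX(s)$ under $\nu$. It is ergodic by Lemma \ref{lem:ergodic}. By Lemma \ref{lem:limit} and (K2), it has the frequencies $\nu_\alpha$ and the densities $p_a$. On $\cS_0$, the event $\cX(s)\in\cE_w$ says that each $\sigma_\alpha$, read from index $0$, begins with $\sigma_\alpha(w)$. So \eqref{eq:product} follows from Lemma \ref{lem:unique}. This formula determines the law of the block sequence given a cut at $0$, and hence the stationary law. That proves uniqueness.

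Each factor in \eqref{eq:product} is positive because $\pi(\cE_w)>0$. For $|\alpha|>n$, the word $\sigma_\alpha(w)$ consists of at most $2n$ holes, so its factor is at least $1-2n\xi_\alpha/c_0$. The product is thus positive, and $\peq$ is regular. Since $\nu$ is $\Phi_{-\omega}$-invariant, Proposition \ref{prop:linear} applied to $\peq$ gives $T_\ell\cX(s)=\cX(\Phi_{-\omega}s)$ almost surely. Hence $\peq$ is $T_\ell$-invariant for every $\ell$.

(ii) Fix $k$ and $\eps>0$. Choose $n$ so that, with $\nu$-probability at least $1-\eps$, there are visits both in $[-n,-k)$ and in $[k,n]$. Whether this happens, and the word that these visits define on $[-k,k]$, depend continuously on $s\in\cS^\psi$ for each $\psi$. By Proposition \ref{prop:linear}, for the state $s_t$ this word is the restriction of $T_\ell^tX$. The convergence of $s_t$ now shows that the law of $T^t_\ell X$ on $[-k,k]$ is within $2\eps$ of the marginal of $\peq$ in total variation, for all large $t$.
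\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:class}}]
Theorem \ref{thm:conv} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Lemma \ref{lem:unique} gives (iii)$\Rightarrow$(iv). Under (iv), each $\sigma_\alpha(X)$ is stationary and has the frequencies $\nu_\alpha$, so its law is $\nu_\alpha$. Since $X=\cX(s(X))$, the description of $\cE_w$ in the previous proof shows that $\pi$ satisfies \eqref{eq:product}. Thus (iii) holds.
\end{proof}

\subsection{Other orders of the densities}

\begin{proof}[\textbf{Proof of Corollaries \ref{cor:order} and \ref{cor:markov}}]
A stationary Markov chain with positive transition probabilities is ergodic and has finite energy, so it suffices to prove Corollary \ref{cor:order}. We use induction on the number of inversions in $(p_1,\dots,p_\kappa)$. We add to the claim that the limit has the same densities as $X$ and arbitrarily long runs of zeros. The decreasing case is Theorem \ref{thm:conv} and its proof.

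Suppose $p_a<p_{a+1}$ with $a\ge1$. Match the letters $a$ with later letters $a+1$ as opening and closing brackets. Almost surely every $a$ is matched. Let $P$ change all unmatched letters $a+1$ into $a$. This exchanges the two densities, and the inverse of $P$ changes all unmatched letters $a$ into $a+1$. Both maps are performed by a carrier whose load has negative drift, moving in opposite directions. So both take finite modifications to finite modifications, and $PX$ is ergodic with finite energy.

On finite configurations, $P$ is the maximal power of the crystal raising operator for the colors $a,a+1$, and this operator commutes with $T_\ell$ \cite{FOY}. The output of either map at a site depends only on the input up to that site. Hence they commute on all configurations that vanish far to the left. As in Lemma \ref{lem:defined}, $P$ takes approximations to approximations. Thus $PT_\ell^tX=T_\ell^tPX$ almost surely.

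By induction, $X_t'=T_\ell^tPX$ converges in law to some $X'_\infty$. For every $t\le\infty$, the probability that $X'_t(0)$ is a matched letter $a$ equals the density of the letter $a+1$, which does not depend on $t$. The probability that it is a letter $a$ matched within distance $n$ converges as $t\to\infty$. So the probability of a match beyond distance $n$ is small for large $n$, uniformly over large $t$. Thus $P^{-1}$ is uniformly approximated in probability by local maps, and $T_\ell^tX=P^{-1}X'_t$ converges in law to $P^{-1}X'_\infty$. This limit is ergodic, does not depend on $\ell$, and has the required densities and runs. The commutation relation applies to it as well, so it is invariant.
\end{proof}

\section{Comparison with TBA}\label{sec:TBA}

The vectors $\xi$ and $\varphi$ are the scaled column multiplicities and vacancies of \cite[Section 7]{KL}. Thus $\xi$ describes the limit shapes of the invariant Young diagrams. In the TBA, all riggings compatible with the diagrams have equal weight. The next proposition locates the i.i.d.\ states among our equilibria. For the one-color analogue, see \cite{FG}.

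\begin{proposition}\label{prop:iid}
Let $\kappa\ge2$, and let $X$ be i.i.d.\ with $p_0>\dots>p_\kappa>0$. Given that $0$ is a cut, all the letters $\sigma_\alpha(k)$, $\alpha\in\cA$, $k\in\Z$, are independent, and $\sigma_\alpha(k)$ is a particle with probability $1/(1+y_\alpha)$, where $y_\alpha=\varphi_\alpha/\xi_\alpha$.
\end{proposition}

\begin{proof}
The law of $X$ is $T_\infty$-invariant \cite{Kon}, so Theorem \ref{thm:class} applies. The left side of \eqref{eq:product} is the product of the $p_b$ over the letters $b$ of $w$. By (K2), it does not depend on the riggings.

Let $\alpha=(a,i)$. A rigged configuration with $n=(a+1)i$, $m_{(b,i)}=\max(a+1-b,0)$ and no other strings has $\sigma_\alpha=\bullet$. The one of length $a$ constructed after Lemma \ref{lem:concat} has $\sigma_\alpha=\circ$. So every binary word is $\sigma_\alpha(w)$ for some highest $w$. Rearranging its letters changes only the riggings of species $\alpha$, and the other factors in \eqref{eq:product} have a positive product. Hence $\nu_\alpha$ is exchangeable. Being ergodic, it is a Bernoulli law.
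\end{proof}

General initial states do not converge to such TBA states.

\begin{example}
Consider the two highest words of length $10$ with $m=2e_{(1,1)}+e_{(1,3)}$ and
\[
\sigma_{(1,1)}(w)={\circ}{\bullet}{\bullet}{\circ}{\circ}{\circ},\qquad
\sigma_{(1,1)}(w')={\circ}{\bullet}{\circ}{\bullet}{\circ}{\circ}.
\]
Each has five zeros and five ones. Neither is a product of two nonempty highest words. Indeed, both factors would have as many zeros as ones. The factor without the long string would then have $v_{(1,1)}=0$, and it would put a particle at one end of $\sigma_{(1,1)}$.

Under the i.i.d.\ law of Proposition \ref{prop:iid}, given a cut at $0$, the blocks are i.i.d., and both $w$ and $w'$ occur as blocks. Transfer half of the probability of $w'$ to $w$, and let $\pi$ be the stationary concatenation of independent blocks with the new distribution. It is ergodic. Almost surely, changing finitely many sites affects only finitely many blocks, and every possible block has positive probability. So $\pi$ has finite energy.

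The law $\pi$ has the same $p_a$ and the same $\xi$ as the i.i.d.\ law, but a strictly larger frequency $\nu_{(1,1)}[{\bullet}{\bullet}]$. By Theorem \ref{thm:conv} it converges to an equilibrium that is not the i.i.d.\ law, although all $\kappa$ limit shapes are the same. \hfill$\blacktriangle$
\end{example}

\end{document}
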